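\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\begin{document}
\title{On the classification of Lifshitz scale anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Arav, Chapman and Oz that every Lifshitz scale anomaly is of type B: up to a local counterterm, it is a pointwise invariant of anisotropic Weyl rescalings. This holds in every dimension, for every dynamical exponent $z\neq0$, and with or without a time foliation. It fails for $z=0$.

In the foliated case we also give a closed formula for the number of anomalies, and we find all densities whose integral is invariant. Finally, we classify in every dimension the anomalies of $z=2$ Galilean theories on foliated backgrounds. These too are all of type B.
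\end{abstract}

\section{Introduction}

We start by describing the problem. A Lifshitz theory in $m\ge1$ space dimensions has the scaling symmetry $t\mapsto\lambda^zt$, $x\mapsto\lambda x$. Its curved backgrounds are triples $G=(\tau,v,h)$ on an oriented manifold $M$ of dimension $n=m+1$. Here $\tau$ is a $1$-form, $v$ is a vector field with $\tau(v)=1$, and $h$ is a positive semi-definite symmetric $2$-tensor with kernel $\mathbb{R}v$. We call $G$ {\it foliated} if $\tau\wedge d\tau=0$. We work either in the class of all backgrounds or in the class of foliated ones. Both classes are preserved by the rescalings
\begin{equation}\label{rescale}
e^\sigma G=(e^{z\sigma}\tau,\ e^{-z\sigma}v,\ e^{2\sigma}h),\qquad \sigma\in C^\infty(M).
\end{equation}
We write $\delta_\sigma$ for the first variation under (\ref{rescale}).

A {\it natural tensor} assigns a tensor field to each background in the class, compatibly with orientation-preserving local diffeomorphisms. We require that, in oriented coordinates for which $G=(dt,\partial_t,\sum(dx^i)^2)$ at a point, its components at that point be universal polynomials in the derivatives of $G$. By classical invariant theory, natural tensors are the linear combinations of contractions of $\tau$, the volume form, the curvature of $h-\tau^2$, and their covariant derivatives. This is the class used in \cite[\S2.2.2]{aco}. It includes the parity-odd terms.

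A natural form belongs to the {\it sector} $(a,b)$ if the substitution $G\mapsto(\lambda\tau,\lambda^{-1}v,\mu^2h)$, with $\lambda,\mu>0$ constant, multiplies it by $\lambda^{1-a}\mu^{m-b}$. Every natural form is a finite sum of such forms. For an $n$-form on foliated backgrounds, $a$ and $b$ count the time and space derivatives. A form has {\it weight zero} if it is unchanged by (\ref{rescale}) for constant $\sigma$, that is, if all its sectors satisfy
\begin{equation}\label{line}
za+b=z+m.
\end{equation}
It is a {\it pointwise invariant} if it is unchanged by (\ref{rescale}) for all $\sigma$. We denote the space of pointwise invariant $q$-forms by $\I^q$.

A natural $n$-form $P$ of weight zero is {\it consistent} if it satisfies the Wess--Zumino condition
\begin{equation}\label{wz}
\int_M\sigma_1\,\delta_{\sigma_2}P=\int_M\sigma_2\,\delta_{\sigma_1}P .
\end{equation}
It is {\it trivial} if there is a natural $n$-form $Q$ of weight zero with
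\begin{equation}\label{triv}
\int_M\sigma P=\int_M\delta_\sigma Q .
\end{equation}
Both identities are required for all backgrounds and all compactly supported functions. The space $\A$ of {\it anomalies} is the quotient of the consistent forms by the trivial ones. It splits into sectors $\A_{a,b}$. An anomaly is of {\it type B} if it has a representative in $\I^n$. The following was proposed in \cite[\S2.2.8]{aco}.

\begin{conjecture}[Arav--Chapman--Oz]\label{conj}
On foliated backgrounds, all Lifshitz scale anomalies are of type B, whatever the dimension and the dynamical exponent.
\end{conjecture}

Our main theorem proves this, and also determines which pointwise invariants are trivial.

\begin{theorem}\label{main}
Let $m\ge1$ and $z\ne0$, and take either class of backgrounds. Every consistent $n$-form is the sum of a pointwise invariant and a trivial form. A pointwise invariant $I\in\I^n$ is trivial if and only if $I=dJ$ for some $J\in\I^{n-1}$. Hence, sector by sector,
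$$\A\cong\I^n/d\I^{n-1}.$$
\end{theorem}

The degenerate value $z=0$ must be excluded, as we show at the end of Section \ref{easy}. Everywhere else we assume $z\neq0$.

In the foliated case we can say much more. Lemma \ref{normal} lists all pointwise invariants, and the next theorem counts the anomalies. For $g\in SO(m)$, let $\chi_V,\chi_S,\chi_\Lambda$ be the characters of $V=\mathbb{R}^m$, $S^2V$ and $\Lambda^2V$. Put $\Delta=\det(1-yg)$, and define power series in $s,y$ by
\begin{align}
E(s,y,g)&=\frac{\chi_S}{(1-s)\Delta}-\frac{\chi_V}{y}\Big(\frac1\Delta-1\Big)+\chi_\Lambda-\frac{s}{1-s},\label{E}\\
Z(s,y)&=\int_{SO(m)}(1-s)\,\Delta\,\exp\Big(\sum_{j\ge1}\frac{E(s^j,y^j,g^j)}{j}\Big)\,dg ,\label{Z}
\end{align}
where $dg$ is the Haar probability measure. Let $\Pol^q$ be the space of $SO(m)$-invariant homogeneous polynomials of degree $q/2$ on $\mathfrak{so}(m)$. It is zero if $q$ is odd or negative.

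\begin{theorem}\label{count}
On foliated backgrounds, let $(a,b)$ satisfy (\ref{line}). If $(a,b)\neq(1,m)$, then $\dim\A_{a,b}$ is the coefficient of $s^ay^b$ in $Z$. For $(a,b)=(1,m)$ it is that coefficient plus
$$(-1)^m\sum_{q\le m}\big(\dim\Pol^q+\dim\Pol^{q-2}\big).$$
\end{theorem}

Next we consider densities with invariant integral. Define
\begin{equation}\label{W}
W=\frac1m(\operatorname{div}v)\,\tau-\frac1z\,\iota_vd\tau,\qquad F=dW,
\end{equation}
where the divergence refers to the volume form of $h+\tau^2$. On a foliated background, $\ker\tau$ has a curvature form $\Omega$ that is unchanged by rescalings (see Section \ref{gauge}). Each $p\in\Pol^q$ therefore gives a closed form $p(\Omega)\in\I^q$.

\begin{theorem}\label{global}
On foliated backgrounds, let $Q$ be a natural $n$-form of weight zero. Then $\int_M\delta_\sigma Q=0$ for all $G$ and all compactly supported $\sigma$ if and only if
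$$Q=I+dR+W\wedge p_1(\Omega)+W\wedge F\wedge p_2(\Omega),$$
where $I\in\I^n$, $R$ is a natural $m$-form, $p_1\in\Pol^m$ and $p_2\in\Pol^{m-2}$. The polynomials $p_1,p_2$ are determined by $Q$. In particular the last two terms are absent when $m$ is odd.
\end{theorem}

On a foliated background $d\tau=zW\wedge\tau$, so $z^2W\wedge F$ is a Godbillon--Vey form.

Our last result concerns theories with Galilean boosts. Here $z=2$, and the background also includes a $1$-form $A$, which is not rescaled. We call a natural form of $(G,A)$ {\it Galilean} if it is invariant under gauge transformations of $A$ and under Milne boosts. Milne boosts are the changes of $(v,h,A)$ that preserve the Lorentzian metric
\begin{equation}\label{lift}
\hat g=2\tau\,(d\zeta+A)+h\qquad\text{on }M\times\mathbb{R}_\zeta ;
\end{equation}
see \cite{jensen,aco2}. Galilean anomalies are defined by (\ref{wz}) and (\ref{triv}), with $P$ and $Q$ both Galilean.

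\begin{theorem}\label{gal}
For every $m\geq1$, the space of Galilean anomalies on foliated backgrounds is the direct sum of $\A_{0,m+2}$ and the space of Pontryagin $n$-forms of $\hat g$. All of these anomalies are of type B.
\end{theorem}

Let us recall the earlier work. For Riemannian metrics, Deser and Schwimmer \cite{ds} divided anomalies into the Euler density (type A) and the pointwise invariants (type B). Boulanger \cite{bou} derived this from the Wess--Zumino condition, and Alexakis \cite{alex} proved the corresponding decomposition of densities with invariant integral. Theorem \ref{main} says that the Euler anomaly has no Lifshitz counterpart in any dimension. This matters because the known monotonicity theorems for anomaly coefficients in two and four dimensions concern type A.

Particular Lifshitz anomalies were studied in \cite{amt,bbh,ghm}. The evidence for Conjecture \ref{conj} in \cite{aco} consists mainly of explicit computations for $m\le3$ and several values of $z$. The sequel \cite{aco2} treats $z=2$ and $m\le2$, allowing boosts and non-foliated backgrounds. It confirms Jensen's type A anomaly \cite{jensen} for Galilean theories without a foliation, so the foliation cannot be dropped from Theorem \ref{gal}.

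Several of our tools are known. We use the descent method of local BRST cohomology \cite{bdk,bbhen,bou} and a lemma of Wald \cite{wald}. For $z=1$ the form $W$ is the Weyl connection of conformal fluid dynamics \cite{log}, and related dilatation connections occur in Newton--Cartan geometry \cite{bhr}. Counting densities modulo divergences by an Euler characteristic is a technique from \cite{hlmm}. For Theorems \ref{count} and \ref{global} we also need the following result; see \cite{gil}, \cite[\S2.9]{gilbook}, and the covariant Poincar\'e lemma of \cite{bdk}.

\begin{theorem}[Gilkey]\label{gilkey}
Let $\alpha$ be a polynomial natural $q$-form of oriented Riemannian $m$-manifolds. Assume either that $q<m$ and $\alpha$ is always closed, or that $q=m$ and the integral of $\alpha$ over each closed manifold is independent of the metric. Then $\alpha$ is the characteristic form of some $p\in\Pol^q$ plus the differential of a natural $(q-1)$-form.
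\end{theorem}

\section{Formulas and the plan of the proof.}

Under (\ref{rescale}), the form $(\operatorname{div}v)\tau$ increases by $m\,v(\sigma)\tau$, and $\iota_vd\tau$ increases by $z(v(\sigma)\tau-d\sigma)$. Therefore
\begin{equation}\label{Wlaw}
W(e^\sigma G)=W(G)+d\sigma .
\end{equation}

We also need a connection that is unchanged by rescalings. The Christoffel symbols of $h+\epsilon\tau^2$ have the form $\epsilon^{-1}\Gamma_-+\Gamma_0+\epsilon\Gamma_+$. The term $\Gamma_0(G)$ is a torsion-free connection. It depends only on the $1$-jet of $G$, and it is unchanged by constant scalings of $\tau$ and of $h$. At a point $x$, define
$$D_x=\Gamma_0(e^{-\rho}G)_x,\qquad\text{where }d\rho(x)=W(x).$$
This does not depend on the choice of $\rho$. By (\ref{Wlaw}), $G$ and $e^\sigma G$ have the same connection $D$.

Now let $\omega_x=\omega_x(G)$ be the formal Taylor series at $x$ determined by
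$$\omega_x(x)=0,\qquad (\Sym D^k\omega_x)(x)=(\Sym D^{k-1}W)(x)\quad(k\ge1),$$
where $\Sym$ denotes complete symmetrization. These equations are triangular, so the coefficients of $\omega_x$ are polynomials in the derivatives of $G$. From (\ref{Wlaw}) and the invariance of $D$ we get
\begin{equation}\label{omegalaw}
\omega_x(e^\sigma G)=\omega_x(G)+\sigma-\sigma(x).
\end{equation}
Thus $e^{-\omega_x}G$ is a preferred rescaling of $G$, to infinite order at $x$. It varies with $x$, because $W$ need not be closed.

Let $C^{p,q}$ be the space of natural $q$-forms $c(G;\sigma_1,\dots,\sigma_p)$ of weight zero that are alternating multilinear differential operators in $p$ functions. We set $C^{p,-1}=0$, and
$$(\delta c)(\sigma_0,\dots,\sigma_p)=\sum_i(-1)^i\,\delta_{\sigma_i}c(\sigma_0,\dots,\widehat{\sigma_i},\dots,\sigma_p).$$
Rescalings commute with each other, so $\delta^2=0$. Also $\delta d=d\delta$. For $I\in\I^q$, we write $\sigma I$ for the element $\sigma\mapsto\sigma I$ of $C^{1,q}$. It is $\delta$-closed.

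The plan is as follows. Integration by parts makes $d$ exact when $p\ge1$, and contraction onto the preferred rescaling makes $\delta$ exact when $p\ge2$. These two facts give Theorem \ref{main}. Theorems \ref{count} and \ref{global} then reduce to finding the closed pointwise invariants of degree less than $n$, which we do in Section \ref{hard}. Section \ref{boost} reduces Theorem \ref{gal} to Theorem \ref{main}.

\subsection{Two basic Lemmas.}

The first Lemma is due to Wald \cite{wald}. We include the proof because we need the primitive to be canonical.

\begin{lemma}\label{dlemma}
Let $D$ be a torsion-free connection on an $N$-manifold. Let $c$ be a linear differential operator from tensor fields $\phi$ of a fixed type to $q$-forms. Assume either that $q<N$ and $dc(\phi)=0$ for all $\phi$, or that $q=N$ and $\int c(\phi)=0$ for all compactly supported $\phi$. Then $c=db$, where $b$ is a linear differential operator given by a universal formula in $D$ and the coefficients of $c$. If $q=0$, then $c=0$.
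\end{lemma}

{\it Proof:} Let $c$ have order at most $k$, with symbol $c_k(\xi)$ in that order. Then $\xi\wedge c_k(\xi)=0$. Put $\partial=\sum_j\iota_{e_j}\,\partial/\partial\xi_j$, where $e_j$ is a basis of the tangent space. Euler's identity gives
$$\partial(\xi\wedge c_k)+\xi\wedge\partial c_k=(N-q+k)\,c_k .$$
If $k\ge1$, let $b_k(\phi)$ be the contraction of $\partial c_k/(N-q+k)$ with $\Sym D^{k-1}\phi$. Then $c-db_k$ has lower order and satisfies the same hypothesis. So we may assume $k=0$. If $q<N$, the displayed identity gives $c=0$. If $q=N$, the integral condition gives $c=0$. $\Box$

\medskip
For $c\in C^{p,q}$ with $p\ge1$, we apply the Lemma to the first argument and then alternate. The primitive then lies in $C^{p,q-1}$.

\begin{lemma}\label{deltalemma}
Let $c\in C^{p,q}$ satisfy $\delta c=0$. If $p\ge2$, then $c\in\delta C^{p-1,q}$. If $p=1$, then $c\in\sigma\I^q+\delta C^{0,q}$.
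\end{lemma}

{\it Proof:} Fix $x$, and write $\sigma^r=\sigma(x)+r(\sigma-\sigma(x))$ for $0\le r\le1$. Define the values of two forms at $x$ by
\begin{align*}
(Kc)(G;\sigma_2,\dots,\sigma_p)_x&=\int_0^1c\big(e^{(r-1)\omega_x}G;\ \omega_x,\sigma_2^r,\dots,\sigma_p^r\big)_x\,dr,\\
(\Pi c)(G;\sigma_1,\dots,\sigma_p)_x&=c\big(e^{-\omega_x}G;\ \sigma_1^0,\dots,\sigma_p^0\big)_x .
\end{align*}
Only finitely many coefficients of $\omega_x$ enter. Since $\omega_x(x)=0$, the integrand is a polynomial in $r$ and in the jets of $G$ and the $\sigma_i$. Hence $Kc\in C^{p-1,q}$ and $\Pi c\in C^{p,q}$. We claim that
\begin{equation}\label{homotopy}
c-\Pi c=\delta Kc+K\delta c .
\end{equation}

Fix $G$, and consider the vector space of jets at $x$ of functions $\rho$, of sufficiently high order. The expression $c(e^\rho G;\sigma_1,\dots,\sigma_p)_x$ is a differential $p$-form on this space, with values in $\Lambda^qT_x^*M$. The operator $\delta$ is its exterior derivative. By (\ref{omegalaw}), the pair $(\rho(x),\omega_x(e^\rho G))$ is a system of affine coordinates on the space. Consider the deformation that fixes the first coordinate and multiplies the second by $r$. Its differential sends $\sigma$ to $\sigma^r$, and its velocity is $\omega_x$. So (\ref{homotopy}) is the usual homotopy formula for this deformation.

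The arguments $\sigma_i^0$ are constants. By alternation, $\Pi c=0$ when $p\ge2$. When $p=1$ we have $\Pi c=\sigma I$, where $I_x=c(e^{-\omega_x}G;1)_x$. By (\ref{omegalaw}), rescaling $G$ changes $e^{-\omega_x}G$ only by a constant rescaling. Since $c$ has weight zero, $I\in\I^q$. $\Box$

\section{The first step: Proof of Theorem \ref{main}.}\label{easy}

We combine the two Lemmas by an induction on the degree.

\begin{lemma}\label{descent}
Let $p\ge1$ and $c\in C^{p,q}$, and assume $\delta c\in dC^{p+1,q-1}$. If $p\ge2$, then $c\in\delta C^{p-1,q}+dC^{p,q-1}$. If $p=1$, then $c\in\sigma\I^q+\delta C^{0,q}+dC^{1,q-1}$.
\end{lemma}

{\it Proof:} We argue by induction on $q$, for all $p$ at once. The case $q=0$ is Lemma \ref{deltalemma}. For $q\geq1$, write $\delta c=dc'$ with $c'\in C^{p+1,q-1}$. Then $d\delta c'=0$. Since $q-1<n$, Lemma \ref{dlemma} gives $\delta c'\in dC^{p+2,q-2}$. As $p+1\ge2$, the inductive hypothesis gives $c'=\delta b+de$ with $b\in C^{p,q-1}$. Therefore $\delta(c-db)=0$, and Lemma \ref{deltalemma} applies to $c-db$. $\Box$

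\begin{lemma}\label{kernel}
Let $1\le q\le n$. Suppose that $\sigma I=\delta Q+db$, where $I\in\I^q$, $Q\in C^{0,q}$ and $b\in C^{1,q-1}$. Then there are $J\in\I^{q-1}$ and $R\in C^{0,q-1}$ such that
$$I=dJ,\qquad Q+W\wedge J+dR\in\I^q .$$
\end{lemma}

{\it Proof:} Applying $\delta$ gives $d\delta b=0$. By Lemma \ref{dlemma}, $\delta b\in dC^{2,q-2}$. By Lemma \ref{descent}, $b=\sigma J+\delta R+de$ with $J\in\I^{q-1}$. Equation (\ref{Wlaw}) gives
\begin{equation}\label{parts}
d(\sigma J)=\sigma\,dJ+\delta_\sigma(W\wedge J).
\end{equation}
Hence
$$\sigma(I-dJ)=\delta_\sigma(Q+W\wedge J+dR).$$
For $\sigma=1$ the right hand side vanishes, since all its terms have weight zero. So $I=dJ$. The right hand side then vanishes for every $\sigma$ and $G$, which is the second claim. $\Box$

\medskip
{\it Proof of Theorem \ref{main}:} Let $P$ be consistent, and let $c\in C^{1,n}$ be given by $c(\sigma)=\sigma P$. Condition (\ref{wz}) says that $\delta c$ integrates to zero. By Lemma \ref{dlemma}, $\delta c\in dC^{2,n-1}$. By Lemma \ref{descent},
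$$\sigma P=\sigma I+\delta_\sigma Q+db(\sigma),\qquad I\in\I^n .$$
Integrating shows that $P-I$ is trivial.

If $I\in\I^n$ is trivial, then (\ref{triv}) and Lemma \ref{dlemma} give $\sigma I=\delta Q+db$. So $I\in d\I^{n-1}$, by Lemma \ref{kernel}. Conversely, (\ref{parts}) shows that $dJ$ is trivial for $J\in\I^{n-1}$, with counterterm $Q=-W\wedge J$. Finally, $d$ and $\delta$ preserve sectors, so these identities hold in each sector separately. $\Box$

\medskip
{\it The case $z=0$.} Take $m=1$, and choose local coordinates with $\tau=e^\nu dt$ and $h=e^{2\rho}dx^2$. At a given point we can arrange $\nu=\rho=\nu_t=\rho_x=0$. It follows that the natural $2$-forms in the sector $(1,1)$ are spanned by $\rho_{tx}$, $\nu_{tx}$ and $\rho_t\nu_x$, each multiplied by $dt\wedge dx$.

For $z=0$ we have $\delta_\sigma\rho=\sigma$ and $\delta_\sigma\nu=0$. The form $P=\rho_{tx}\,dt\wedge dx$ is consistent, since $\partial_t\partial_x$ is formally self-adjoint. The trivial forms in this sector are the multiples of $\nu_{tx}\,dt\wedge dx$, which is a pointwise invariant. Since $P$ is not a pointwise invariant, it is not of type B.

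\section{The second step: Proof of Theorems \ref{count} and \ref{global}.}\label{hard}

From now on all backgrounds are foliated.

\subsection{Determining the pointwise invariants.}\label{gauge}

Locally $\tau=N\,dt$ with $N>0$. Rescale by $\sigma=-z^{-1}\log N$, and choose coordinates $x^i$ that are constant along $v$. The background becomes
\begin{equation}\label{path}
(dt,\ \partial_t,\ \gamma_{ij}(t,x)\,dx^idx^j),
\end{equation}
which is a path of Riemannian metrics. Replacing $t$ by $f(t)$ multiplies $\gamma$ by $(f')^{2/z}$. We write $d_x$ for the differential along the leaves, and a dot for $\partial_t$. For the background (\ref{path}),
\begin{equation}\label{kappa}
W=\kappa\,dt,\qquad F=d_x\kappa\wedge dt,\qquad \kappa=\frac1{2m}\tr(\gamma^{-1}\dot\gamma).
\end{equation}

Give $\ker\tau$ the metric connection that equals the Levi-Civita connection along the leaves and $\partial_t+\frac12\gamma^{-1}\dot\gamma$ along $\partial_t$. Let $\Omega$ be its curvature. Multiplying $\gamma$ by a function $k(t)$ adds the closed scalar form $\frac12d\log k$ to the connection. So $\Omega$ is independent of the choices, and it is the same for $G$ and $e^\sigma G$.

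Let $\mathcal N$ be the vector space of formal series $u(t,x)$ with values in symmetric $m\times m$ matrices, subject to
\begin{equation}\label{nf}
u(0,x)\,x=0,\qquad \tr u(t,0)=0 .
\end{equation}
We give the coefficient of $t^jx^\alpha$ the bidegree $(j,|\alpha|)$.

\begin{lemma}\label{normal}
Let $(a,b)$ satisfy (\ref{line}). Evaluate forms at the origin of the background (\ref{path}) with $\gamma=\exp u$. This identifies the sector $(a,b)$ of $\I^q$ with the $SO(m)$-equivariant polynomial maps $\mathcal N\to\Lambda^q(\mathbb{R}^n)^*$ in which the coefficient of $dt^\epsilon\wedge dx^{i_1}\wedge\dots\wedge dx^{i_k}$, for $\epsilon\in\{0,1\}$, has bidegree $(a-1+\epsilon,\ b-m+k)$.
\end{lemma}

{\it Proof:} Fix a point, and an oriented orthonormal frame of $\ker\tau$ there. Choose $t$ with $t=0$ and $N=1$ at the point. On the leaf $t=0$, take for $x^i$ the normal coordinates of $\gamma$ given by the frame. By the Gauss lemma, these are characterized by $\gamma(0,x)x=x$. This is the first condition in (\ref{nf}).

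The remaining freedom is $t\mapsto f(t)$ with $f(0)=0$ and $f'(0)=1$, which does not affect the $x^i$. The second condition in (\ref{nf}) says $\det\gamma(t,0)=1$. Exactly one $f$ achieves this, namely the one with $f'=(\det\gamma(t,0))^{-z/2m}$.

Thus $G$ and the frame determine an element $u\in\mathcal N$, and every finite jet of an element of $\mathcal N$ occurs. Each step determines Taylor coefficients by a polynomial recursion, so the coefficients of $u$ are polynomials in the derivatives of $G$. The series $u$ is unchanged by rescalings with $\sigma=0$ at the point. A rotation of the frame acts linearly on $u$, and constant scalings of $\tau$ and $h$ act by dilating $t$ and $x$. Hence a polynomial in $u$ defines a pointwise invariant in the sector $(a,b)$ exactly when it is equivariant and has the stated bidegrees. $\Box$

\subsection{Determining the closed pointwise invariants.}

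\begin{lemma}\label{closed}
For $q\le m$, the map $(p_1,p_2)\mapsto p_1(\Omega)+F\wedge p_2(\Omega)$ induces an isomorphism
$$\Pol^q\oplus\Pol^{q-2}\cong H^q(\I^\bullet,d).$$
In particular, this cohomology lies in the sector $(1,m)$.
\end{lemma}

{\it Proof:} We distinguish two cases.

\medskip
{\it The sectors $(a,b)\ne(1,m)$.} Here $b\ne m$, by (\ref{line}). Let $J\in\I^q$ be closed and in this sector. For a function $\phi$, put
$$c(G;\phi)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}J(\tau,v,e^{2\epsilon\phi}h).$$
This form is closed, and it is unchanged when $G$ is rescaled. Lemma \ref{dlemma} gives $c=de$. Since $D$ is invariant, $e$ is also unchanged when $G$ is rescaled. Taking $\phi=1$ gives $(m-b)J=d\,e(G;1)$, so $J\in d\I^{q-1}$.

\medskip
{\it The sector $(1,m)$.} On the background (\ref{path}), a form in this sector can be written as
\begin{equation}\label{pair}
J=\alpha(\gamma)+dt\wedge\beta(\gamma;\dot\gamma).
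\end{equation}
Here $\alpha$ and $\beta$ are natural forms on the leaves, and $\beta$ is linear in $\dot\gamma$. Both are unchanged when $(\gamma,\dot\gamma)$ is multiplied by a constant. Multiplying $\gamma$ by $k(t)$ adds $d\log k\wedge\beta(\gamma;\gamma)$ to (\ref{pair}). So the pointwise invariants in this sector are exactly the expressions (\ref{pair}) with
\begin{equation}\label{repar}
\beta(\gamma;\gamma)=0 .
\end{equation}
The form $J$ is closed if and only if $d_x\alpha=0$ and $\dot\alpha=d_x\beta$.

We first prove surjectivity. If $J$ is closed, then $\alpha$ satisfies the hypothesis of Theorem \ref{gilkey}. So $\alpha$ is the characteristic form of some $p_1\in\Pol^q$ plus $d_x\alpha_1$. By taking homogeneous parts we may assume that $\alpha_1$ is scale invariant. It then defines an element of $\I^{q-1}$. After subtracting $p_1(\Omega)+d\alpha_1$ from $J$, we may assume that $\alpha=0$.

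Now $d_x\beta=0$, and $\beta$ has degree $q-1<m$. We apply Lemma \ref{dlemma} on the leaves, with the Levi-Civita connection and $\phi=\dot\gamma$. It gives $\beta=d_x\eta$, where $\eta(\gamma;\dot\gamma)$ is natural, scale invariant and linear in $\dot\gamma$. By (\ref{repar}), $\eta(\gamma;\gamma)$ is closed. By Theorem \ref{gilkey}, on the leaves
$$\eta(\gamma;\gamma)=p(\Omega)+d_x\theta,\qquad p\in\Pol^{q-2},$$
with $\theta$ natural and scale invariant. Put
$$\eta_1=\eta-2\kappa\,p(\Omega)-d_x(2\kappa\,\theta).$$
Since $2\kappa=1$ when $\dot\gamma=\gamma$, the form $\eta_1$ satisfies (\ref{repar}). Hence $dt\wedge\eta_1\in\I^{q-1}$. By (\ref{kappa}),
$$J=-d(dt\wedge\eta_1)-2F\wedge p(\Omega).$$
This proves surjectivity.

For injectivity we use a standard fact: if $k\le m$ and the characteristic form of $p\in\Pol^k$ is exact on every closed oriented $m$-manifold, then $p=0$. Indeed, the sphere detects the Euler class, and products of complex projective spaces and tori detect the Pontryagin monomials.

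Suppose that $p_1(\Omega)+F\wedge p_2(\Omega)=dL$ with $L\in\I^{q-1}$ in the sector $(1,m)$. Restricting to a leaf gives $p_1=0$. The leafwise part of $L$ is then $d_x$-closed, of degree less than $m$. As above, after subtracting a closed pointwise invariant we may assume that $L=dt\wedge\beta$. Then $\beta-\kappa\,p_2(\Omega)$ is $d_x$-closed and linear in $\dot\gamma$, so it is exact by Lemma \ref{dlemma}. Setting $\dot\gamma=\gamma$ and using (\ref{repar}), we find that the characteristic form of $p_2$ is always exact. So $p_2=0$. $\Box$

\medskip
{\it Proof of Theorem \ref{global}:} If $\int\delta_\sigma Q$ always vanishes, then $\delta Q\in dC^{1,m}$ by Lemma \ref{dlemma}. Lemma \ref{kernel}, applied with $I=0$, gives after a change of signs
$$Q=I'+W\wedge J+dR,\qquad I'\in\I^n,\quad J\in\I^m,\quad dJ=0 .$$
By Lemma \ref{closed}, $J=p_1(\Omega)+F\wedge p_2(\Omega)+dL$ with $L\in\I^{m-1}$. The last term contributes $W\wedge dL=F\wedge L-d(W\wedge L)$, which we absorb into $I'+dR$. The converse follows from (\ref{parts}).

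For uniqueness, suppose that $J\in\I^m$ is closed and $W\wedge J=I'+dR$. We may take $R$ of weight zero. By (\ref{parts}), $\sigma J-\delta R$ is closed, so it lies in $dC^{1,m-1}$ by Lemma \ref{dlemma}. Lemma \ref{kernel} gives $J\in d\I^{m-1}$. Uniqueness now follows from Lemma \ref{closed}. $\Box$

\subsection{Counting the anomalies.}

{\it Proof of Theorem \ref{count}:} We first compute the bigraded character of $\mathcal N$. Without the conditions (\ref{nf}) it would be $\chi_S/((1-s)\Delta)$.

In degree $k$, the first condition is the vanishing of the map $S^2V\otimes S^kV\to V\otimes S^{k+1}V$ given by $u\mapsto ux$. This map is injective for $k=0$. It is surjective for $k\ge1$: writing $B_{ij}=e_i\otimes e_j+e_j\otimes e_i$, we have
$$(x_lB_{ij}+x_jB_{il}-x_iB_{jl})\,x=2x_jx_l\,e_i .$$
The second condition removes one trivial summand in each bidegree $(j,0)$ with $j\ge1$. So the character is
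$$\frac{\chi_S}{(1-s)\Delta}-\chi_S-\frac{\chi_V}{y}\Big(\frac1\Delta-1-y\chi_V\Big)-\frac s{1-s}.$$
This equals $E$, because $\chi_V^2-\chi_S=\chi_\Lambda$.

The exponential in (\ref{Z}) is therefore the character of the polynomial algebra on $\mathcal N$. We also have $\Delta=\sum_k(-y)^{m-k}\chi_{\Lambda^kV}$. By Lemma \ref{normal}, each sector $\I^\bullet_{a,b}$ is a finite-dimensional complex, and the coefficient of $s^ay^b$ in $Z$ is
$$\sum_q(-1)^{n-q}\dim\I^q_{a,b}=\sum_q(-1)^{n-q}\dim H^q(\I^\bullet_{a,b}).$$
By Theorem \ref{main}, the term $q=n$ on the right is $\dim\A_{a,b}$. By Lemma \ref{closed}, the other terms vanish unless $(a,b)=(1,m)$ and $q$ is even. In that case they equal $(-1)^{m+1}(\dim\Pol^q+\dim\Pol^{q-2})$. The formula follows. $\Box$

\medskip
As a check, take $m=z=2$. The sectors are $(2,0)$, $(1,2)$ and $(0,4)$, and the coefficients of $Z$ are $1$, $-3$ and $1$. The correction in the sector $(1,2)$ is $3$. So there are exactly two anomalies, in agreement with \cite[(5.8), (5.9)]{aco2}.

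\section{Galilean boosts: Proof of Theorem \ref{gal}.}\label{boost}

Let $z=2$. A natural $n$-form in the sector $(0,m+2)$ contains no time derivatives. It depends only on $\tau$ and on the restriction of $h$ to the leaves, so it is Galilean (compare \cite[\S5.1.1]{aco2}). We show that there are few others.

\begin{lemma}\label{galforms}
Every Galilean $n$-form $P$ of weight zero is a sum $P_0+P_1$, where $P_0$ is a natural form of $G$ in the sector $(0,m+2)$ and $P_1$ is a Pontryagin form of $\hat g$. The sum is direct.
\end{lemma}

{\it Proof:} Near a given point write $\tau=e^{2\phi}dt$, with $t=\phi=0$ at the point. For the metric $g_0=e^{-2\phi}\hat g$, the Killing field $\partial_\zeta$ has the closed dual form $dt$, so it is parallel. Hence there are geodesic normal coordinates $(X,\zeta)$, with $X=(t,x)$, in which
$$g_0=2\,dt\,d\zeta+|dx|^2+k_{\mu\nu}(X)\,dX^\mu dX^\nu,\qquad k_{\mu\nu}X^\nu=0 .$$
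Passing to these coordinates amounts to a diffeomorphism of $M$ and a gauge transformation. Every such $k$ and $\phi$ occurs. So the value of $P$ at the point is a polynomial in the Taylor coefficients of $k$ and $\phi$. By the freedom in the normal coordinates, this polynomial is invariant under the linear maps $(t,x)\mapsto(t,gx+wt)$, where $g\in SO(m)$ and $w\in\mathbb{R}^m$.

Consider a monomial with $\ell$ derivatives and $T$ time indices in total, counting also the indices $\mu,\nu$ of $k$. The weight condition is
\begin{equation}\label{galweight}
\ell+T=n+1 .
\end{equation}
The terms with $T=0$ involve only the leaf metric and the leafwise derivatives of $\phi$. They define $P_0$. Put $P_1=P-P_0$.

Under $GL(n)$, the coefficients of $k$ of order $j$ vanish for $j<2$, and for $j\ge2$ they form the module with Young diagram $(j,2)$. Those of $\phi$ form the module with diagram $(j)$, where $j\ge1$. A product of $r$ coefficients of $k$ and $r'$ coefficients of $\phi$ therefore lies in a sum of modules whose diagrams have at most $2r+r'\le\ell$ rows.

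In the irreducible module with diagram $\lambda$, the vectors fixed by all boosts are those with the smallest possible number of time indices. That number is $\lambda_n$. So a term with $T\ge1$ needs $n$ rows, and (\ref{galweight}) forces
$$T=1,\qquad \ell=2r+r'=n .$$
Thus only $d\phi$ and the curvature tensor $R_{\mu\nu\rho\upsilon}$ of $g_0$ occur in $P_1$. Moreover $\lambda_n=1$, so $P_1$ is obtained by alternating $n$ indices and giving spatial values to the rest.

Alternating three indices of a curvature tensor gives zero. So the alternation takes exactly two indices from each curvature factor, and one from each $d\phi$. By the Bianchi identity, and after averaging over $SO(m)$, we obtain
$$P_1=p(\Theta)\quad(n\text{ even}),\qquad P_1=d\phi\wedge p(\Theta)\quad(n\text{ odd}).$$
Here $\Theta_{ij}=\frac12R_{ij\mu\nu}\,dX^\mu\wedge dX^\nu$, and $p$ is an invariant polynomial on $\mathfrak{so}(m)$.

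Suppose that $n$ is odd. Take $\hat g=2\,dt\,d\zeta+\gamma$, with $\gamma$ a fixed Riemannian metric. The choice $\phi=0$ gives $P_1=0$. After a reparametrization of $t$, the form $d\phi$ is a nonzero multiple of $dt$ at the point, while $\Theta$ still restricts to the curvature of $\gamma$ on the leaf. So the characteristic form of $p\in\Pol^m$ vanishes for every $\gamma$, and $p=0$.

Suppose that $n$ is even. Then $m$ is odd, so $p(\Theta)$ is a polynomial in the traces of powers of $\Theta$. Since $\partial_\zeta$ is parallel, the curvature matrix of $g_0$ is block triangular with diagonal blocks $0,\Theta,0$. Hence $p(\Theta)$ is a Pontryagin form of $g_0$. Pontryagin forms are conformally invariant \cite{cs}, so it is also one of $\hat g$.

The same observation shows that every Pontryagin $n$-form of $\hat g$ descends to a Galilean form on $M$ with $T=1$. So the sum is direct. $\Box$

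\medskip
{\it Proof of Theorem \ref{gal}:} A rescaling replaces $\hat g$ by $e^{2\sigma}\hat g$, so $P_1$ is a pointwise invariant. Hence $P$ is consistent if and only if $P_0$ is. Now apply Lemma \ref{galforms} to a counterterm $Q$. Its Pontryagin part has zero variation. So the trivial Galilean forms are exactly the trivial forms of the sector $(0,m+2)$. This gives the direct sum. By Theorem \ref{main}, each class in $\A_{0,m+2}$ contains a pointwise invariant of that sector, and this representative is Galilean. $\Box$

\end{document}
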